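\documentclass{llncs}
\usepackage{amssymb,amsmath}

\newcommand{\cS}{\ensuremath{\mathcal{S}}}
\newcommand{\cC}{\ensuremath{\mathcal{C}}}
\newcommand{\cF}{\ensuremath{\mathcal{F}}}
\newcommand{\Cl}{\ensuremath{Cl}}
\newcommand{\EnumClo}{\textsc{EnumClosure}}
\newcommand{\List}{\textsc{List}}
\newcommand{\Next}{\textsc{Next}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Pb}[3]{\noindent\textbf{#1} \\ \textbf{Input}: #2\\ \textbf{Output}: #3 \\}

\title{Enumerating the circuits of a matroid, and other closures, in polynomial space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A saturation algorithm keeps every solution it has found, so its memory may be exponential in its input. We remove this memory, at a quasi-polynomial cost in time, for two standard saturation problems. Our main result concerns an arbitrary matroid on $n$ elements, given by an independence oracle: its circuits can be enumerated deterministically with $O(n\log n)$ bits of memory, the first $k$ of them in time $(kn)^{O(\log n)}$. The same holds for its hyperplanes. We then consider the closure of a set of vectors by an associative operation. Its first $k$ elements can be produced in polynomial space with $k^{O(\log k)}$ operations on vectors, up to a polynomial factor, and with $k^{O(\log\log k)}$ when the operation is commutative. For one operation on six elements, a total time $N^{o(\log N)}$ for $N$ solutions would improve on the running time of Savitch's simulation.
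\end{abstract}

\section{Introduction}

An enumeration algorithm is usually judged by the time it needs to produce its first $k$ solutions. Its memory matters as well. Solutions can be consumed as they appear, and an algorithm which has to store them all cannot deal with an output larger than the machine.

Many enumeration problems are solved by \emph{saturation}: known solutions are combined until nothing new appears. This takes incremental polynomial time, but the whole output has to be kept. Mary and Strozecki~\cite{MS15,MS19} asked when saturation can be replaced by something better, in time or in space. They obtained polynomial delay and polynomial space for all closures by coefficient-wise boolean operations. Two of their examples were left with exponential memory.

The first is the one which motivates their work, the circuits of a matroid. Seymour~\cite{Sey94} enumerates hyperplanes, and Khachiyan, Boros, Elbassioni, Gurvich and Makino~\cite{KBEGM05} enumerate circuits, in incremental polynomial time. Both algorithms work on the stored list of solutions. Better algorithms are known for graphs~\cite{RT75} and for matroids of bounded branch-width over a finite field~\cite{Str11}. For a general matroid one can save memory by exploring the independent sets, as in~\cite{Ram26}. However, they may be exponentially more numerous than the circuits: a wheel has quadratically many cycles. We know of no earlier algorithm for general matroids that combines polynomial space with an output quasi-polynomial time. For comparison, such an algorithm is known for the minimal transversals of a hypergraph~\cite{Tam00}.

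The second example is the closure by an associative operation. It has a polynomial delay algorithm with exponential memory, and polynomial space is left open in~\cite{MS15}, even for the addition capped at $2$.

Some structure is needed to save space. Kozik~\cite{Koz08} gave a finite set of operations for which membership in the closure is $\mathsf{EXPTIME}$-complete. That closure cannot be enumerated in polynomial space, whatever the time allowed, unless $\mathsf{PSPACE}=\mathsf{EXPTIME}$.

The structure we use for matroids is an asymmetry in the saturation step. Every circuit is obtained from a circuit of a smaller matroid by adding a piece of at most half its size, and this piece is itself a circuit of a contraction. The large part is handled by reverse search~\cite{AF96}, and only the small part needs a recursive call. The recursion therefore has logarithmic depth, as in Savitch's theorem~\cite{Sav70}.

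Our time bounds are quasi-polynomial. We do not obtain incremental polynomial time in polynomial space for general matroids, nor polynomial delay.

\subsection{Our results}

In Sec.~\ref{sec:prelim}, we fix the model and recall what we need about matroids. In Sec.~\ref{sec:matroid}, we prove the main theorem in three steps:
\begin{enumerate}
\item the halving lemma, in Subsection~\ref{sec:halving};
\item a traversal of a forest of circuits with almost linear memory, in Subsection~\ref{sec:forest};
\item an order of output which makes the bound incremental, in Subsection~\ref{sec:incremental}.
\end{enumerate}
Subsection~\ref{sec:applications} applies it to hyperplanes, linear codes and linear systems. In Sec.~\ref{sec:assoc}, we give polynomial space algorithms for associative closures, and we show what stands in the way of making them polynomial in time. The arguments of that section are adaptations of classical ones.

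\section{Preliminary}\label{sec:prelim}

\subsection{Basic notations}

We write $[n]$ for $\{1,\dots,n\}$, with $[0]=\emptyset$, and we abbreviate $X\cup\{e\}$ and $X\setminus\{e\}$ by $X+e$ and $X-e$. Logarithms are in base $2$. Subsets of $[n]$, and vectors over a finite domain, are ordered lexicographically. The symbol $\bot$ is smaller than all of them.

\subsection{Complexity}

An enumeration algorithm outputs each solution exactly once and cannot read its output back. Its \emph{space} is the number of bits of working memory, the input being read-only. Its \emph{incremental time} at $k\ge 0$ is the time until it either outputs a $(k+1)$-th solution or halts. If there are $N$ solutions, the incremental time at $N$ is the total time. See~\cite{Str23} for a survey of these measures.

We often use an enumeration algorithm as a subroutine. Each time it produces a solution, it is suspended while the caller examines this solution, and then it resumes.

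\subsection{Matroids}

We refer to~\cite{Oxl11} for matroid theory. A matroid $M$ on $[n]$, $n\ge2$, is given by an oracle which tells whether a set is independent. A call counts as one step. The rank $r(X)$ is computed greedily with at most $n$ calls and $O(n)$ bits. The \emph{nullity} of $X$ is $\nu(X)=|X|-r(X)$. We use the following standard facts.
\begin{itemize}
\item A set $C$ is a circuit if and only if $\nu(C)=1$ and $\nu(C-x)=0$ for all $x\in C$. A circuit of size one is a \emph{loop}.
\item $\nu(X-x)=\nu(X)-1$ if $x$ lies in a circuit contained in $X$, and $\nu(X-x)=\nu(X)$ otherwise.
\item A set $X$ of nullity $1$ contains exactly one circuit, namely the set of all $y\in X$ such that $\nu(X-y)=0$.
\item The contraction $M/Z$ is the matroid on the complement of $Z$ whose nullity is $\nu_{M/Z}(X)=\nu(X\cup Z)-\nu(Z)$. Moreover $(M/Z)/Z'=M/(Z\cup Z')$.
\end{itemize}
A contraction of $M$ is thus described by $n$ bits, and its nullity is computed in polynomial time with $O(n)$ bits.

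We denote by $\cC(M)$ the set of circuits of $M$, by $\cC_s(M)$ those of size at most $s$, and we let $N(M)=|\cC(M)|$.

\begin{lemma}\label{lem:lift}
If $D$ is a circuit of $M/e$, then exactly one of $D$ and $D+e$ is a circuit of $M$.
\end{lemma}
\begin{proof}
If $e$ is a loop, then $\nu_{M/e}(X)=\nu(X)$ for every $X$ avoiding $e$. Thus $D$ is a circuit of $M$, and $D+e$ is not. Otherwise $\nu(D+e)=1$ and $\nu(D+e-x)=0$ for all $x\in D$. The unique circuit contained in $D+e$ then contains $D$.
\qed\end{proof}

We call this circuit the \emph{lift} of $D$. Lifting is injective and does not decrease the size. Hence contraction increases neither the number of circuits nor their maximum size.

\subsection{Closure by an operation}

Let $f$ be a fixed binary operation on a finite domain $\Delta$. It acts on $\Delta^n$ coordinate by coordinate. For $\cS\subseteq\Delta^n$, let $\Cl_f(\cS)$ be the least superset of $\cS$ which is closed under $f$.

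\medskip
\Pb{$\EnumClo_f$}{A nonempty set $\cS$ of $m$ vectors of $\Delta^n$}{The elements of $\Cl_f(\cS)$}

\section{The Circuits of a Matroid}\label{sec:matroid}

In this section, $M$ is a matroid on $[n]$, and $c$ is the maximum of $2$ and of the sizes of its circuits. Thus $c\le n$. The algorithm is told neither $c$ nor $N(M)$.

\begin{theorem}\label{th:main}
There is a deterministic algorithm which enumerates the circuits of a matroid given by an independence oracle, in space $O(n\log c)$ and with incremental time $((k+1)n)^{O(\log c)}$.
\end{theorem}

\subsection{Halving a circuit}\label{sec:halving}

Lemma~\ref{lem:lift} produces some circuits of a matroid from those of its contraction by one element. The next lemma describes all the other ones. The partition used in its proof is classical: it is the structure of a \emph{line} in the sense of Tutte~\cite{Tut58}.

\begin{lemma}[Halving]\label{lem:halving}
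Let $Q$ be a matroid, let $e$ be one of its elements and let $C\neq\{e\}$ be a circuit of $Q$. Exactly one of the following holds.
\begin{enumerate}
\item[(i)] $C-e$ is a circuit of $Q/e$, and $C$ is its lift.
\item[(ii)] $e\notin C$, and $C$ is the disjoint union of a circuit $D$ of $Q/e$ and of a circuit $A$ of $Q/(D+e)$, with $|A|\le|D|$.
\end{enumerate}
The case, and in case (ii) such a pair $(D,A)$, can be computed in polynomial time and linear space.
\end{lemma}
\begin{proof}
The two cases exclude each other, since in (ii) the set $C-e=C$ strictly contains a circuit of $Q/e$. Let $\nu$ be the nullity of $Q$.

Assume first that $e\in C$. Then $e$ is not a loop, so $\nu_{Q/e}(X)=\nu(X+e)$, and (i) follows.

Assume next that $e\notin C$, and that $e$ is either a loop or in no circuit contained in $C+e$. Then $\nu_{Q/e}(X)=\nu(X)$ for all $X\subseteq C$, and (i) holds again.

In the remaining case, $e\notin C$, $e$ is not a loop, and $e$ lies in a circuit contained in $L=C+e$. Then $\nu(L)=2$, and every element of $L$ lies in a circuit contained in $L$. Therefore $\nu(L-x)=1$ for all $x\in L$. Let $C_x$ be the unique circuit contained in $L-x$, and let $A_x=L\setminus C_x$, so that $x\in A_x$. If $y\in A_x$, then $C_x\subseteq L-y$, which gives $C_y=C_x$ and $A_y=A_x$. The distinct sets $A_x$ thus form a partition of $L$.

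Since $C_e=C$, one class is $\{e\}$, and the other classes partition $C$. There are at least two of the latter, for otherwise $C_x=\{e\}$ for $x\in C$, and $e$ would be a loop. Let $A$ be a class contained in $C$ of minimum size, ties being broken by the least element, and let $D=C\setminus A$. We have $1\le|A|\le|D|$.

The set $D+e=L\setminus A$ is a circuit of $Q$ which contains $e$ and differs from $\{e\}$. By the first case, $D$ is a circuit of $Q/e$. Finally, for all $x\in A$,
\[
\nu_{Q/(D+e)}(A)=\nu(L)-1=1,\qquad
\nu_{Q/(D+e)}(A-x)=\nu(L-x)-1=0 .
\]
Hence $A$ is a circuit of $Q/(D+e)$.

Each $C_x$ is found by a linear number of nullity computations. We compute them one at a time and keep only the best class seen so far.
\qed\end{proof}

We let $\pi_e(C)$ be $C-e$ in case (i), and the set $D$ computed by the lemma in case (ii). In both cases $\pi_e(C)$ is a circuit of $Q/e$ contained in $C$.

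\begin{corollary}\label{cor:square}
$N(Q)\le 1+N(Q/e)+N(Q/e)^2$.
\end{corollary}
\begin{proof}
The three terms account for $\{e\}$, for case (i) and for case (ii). For the last one, there are at most $N(Q/e)$ choices for $D$. Given $D$, there are at most $N(Q/e)$ choices for $A$, because $Q/(D+e)$ is a contraction of $Q/e$.
\qed\end{proof}

\subsection{A forest of circuits}\label{sec:forest}

Let $Q$ be a contraction of $M$, with elements $e_1<\dots<e_h$, and let $Q_i=Q/\{e_1,\dots,e_i\}$. Thus $Q_0=Q$, and $Q_h$ has no circuit.

\begin{definition}
For $s\ge1$, the nodes of $\cF_s(Q)$ are the pairs $(i,C)$ with $0\le i<h$ and $C\in\cC_s(Q_i)$. A node of the form $(i,\{e_{i+1}\})$ is a root. The parent of any other node $(i,C)$ is $(i+1,\pi_{e_{i+1}}(C))$, where $\pi$ is computed in $Q_i$.
\end{definition}

The parent is a node, because $\pi_{e_{i+1}}(C)$ is a circuit of $Q_{i+1}$ of size at most $|C|$. The first coordinate increases from a node to its parent, so $\cF_s(Q)$ is a forest. It has at most $nN(Q)$ nodes, and the nodes $(0,C)$ are exactly the solutions we want. Parents are easy to compute. The difficulty is to find the children.

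\begin{lemma}\label{lem:children}
Let $(i,D)$ be a node of $\cF_s(Q)$ with $i\ge1$, and let $s'=\min(|D|,\lfloor s/2\rfloor)$. Every child of $(i,D)$ is of the form $(i-1,C)$, where $C$ is $D$, or $D+e_i$, or $D\cup A$ for some $A\in\cC_{s'}(Q_i/D)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:halving} to $Q_{i-1}$, $e_i$ and $C$. In case (i), $C-e_i=D$. In case (ii), $A=C\setminus D$ is a circuit of $Q_{i-1}/(D+e_i)=Q_i/D$. From $|A|\le|D|$ and $|A|+|D|\le s$ we get $|A|\le s'$.
\qed\end{proof}

We now define a recursive procedure $\List(Q,s)$ which enumerates $\cC_s(Q)$. If $s=0$ it does nothing. Otherwise it traverses $\cF_s(Q)$ by means of \emph{scans}.

Given a node $v=(i,D)$ and a threshold $W$, which is a set or $\bot$, a scan returns the child $(i-1,C)$ of $v$ with the least $C>W$, if there is one. For $i=0$ there is none. For $i\ge1$, the scan examines $D$, $D+e_i$, and the set $D\cup A$ for each $A$ produced by $\List(Q_i/D,s')$. For each candidate $C$, it tests whether $(i-1,C)$ is a node with parent $v$, and it remembers only the least successful candidate above $W$. The recursive call is always run to its end.

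For each $i$ such that $e_{i+1}$ is a loop of $Q_i$, the procedure explores the tree of the root $\rho=(i,\{e_{i+1}\})$. It starts with $v=\rho$ and $W=\bot$, and repeats the following steps.
\begin{enumerate}
\item If $v=(0,C)$, output $C$.
\item Scan $v$ with threshold $W$. If a child is found, let $v$ be this child, let $W=\bot$, and return to Step~1.
\item If $v=\rho$, the tree is finished. Otherwise let $W$ be the set of $v$, replace $v$ by its parent, and return to Step~1.
\end{enumerate}

Restarting the recursive call at every scan is essential. If we kept one suspended call for each ancestor of $v$, the memory would be multiplied by $n$ at each level of the recursion.

\begin{proposition}\label{prop:list}
$\List(Q,s)$ outputs each element of $\cC_s(Q)$ exactly once. If $K\ge\max(1,N(Q))$, then $\List(Q,n)$ runs in space $O(n\log c)$ and in time
\[
\poly(n)\,(4nK)^{\lfloor\log c\rfloor+2}.
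\]
\end{proposition}
\begin{proof}
We prove correctness by induction on $s$. Since $s'<s$, the recursive calls are correct, and so are the scans by Lemma~\ref{lem:children}. Steps 1 to 3 are then a depth-first traversal which visits the children of each node in increasing order. A node $(0,C)$ is a leaf, so it is visited once and $C$ is output once.

Consider the nesting of the calls made by $\List(Q,n)$. A call made directly by it has a parameter at most $|D|\le c$, and each further nested call at least halves the parameter. Therefore at most $\lfloor\log c\rfloor+2$ calls with a positive parameter are active simultaneously.

An active call stores the contracted set which describes its matroid, its parameter, its current root and node, the threshold, and the best candidate of the current scan. This takes $O(n)$ bits, and so does the test of a candidate. The space bound follows.

All matroids met in the recursion are contractions of $Q$, so each of them has at most $K$ circuits and each forest has at most $nK$ nodes. A node with $j$ children is scanned $j+1$ times. Hence a call performs at most $2nK$ scans, and each scan makes at most one recursive call.

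Let $T_d$ bound the time of a call whose nesting depth is at most $d$, with $T_0=0$. We include in $T_d$ the polynomial time spent by the caller on each output, and we charge it to the scan of the corresponding leaf. There is then a polynomial $q=q(n)$ such that
\[
T_d\le q+2nK\,(T_{d-1}+q).
\]
Since $nK\ge1$, this gives $T_d+q\le 4nK\,(T_{d-1}+q)$, hence $T_d\le q\,(4nK)^d$.
\qed\end{proof}

\subsection{Incremental time}\label{sec:incremental}

Proposition~\ref{prop:list} bounds the total time only. To get an incremental bound, we output the circuits in the order in which they appear when the contractions are undone.

\begin{proof}[of Theorem~\ref{th:main}]
Let $M_i=M/[i]$. Let $\lambda_i:\cC(M_i)\to\cC(M)$ be the injective map which lifts a circuit successively to $M_{i-1},\dots,M_0=M$. It is computable in polynomial time and linear space.

Call a circuit of $M_{i-1}$ \emph{new} if it is not the lift of a circuit of $M_i$. By Lemma~\ref{lem:halving}, this means that it is $\{i\}$ or that it falls in case (ii), which we can test.

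The algorithm runs the stages $i=n,n-1,\dots,1$. Stage $i$ executes $\List(M_{i-1},n)$ and outputs $\lambda_{i-1}(C)$ for each new circuit $C$.

We claim that when stage $i$ begins, the circuits already output are those of $\lambda_i(\cC(M_i))$, each of them once. This is true for $i=n$, since $M_n$ has no circuit. The set $\cC(M_{i-1})$ is the disjoint union of the lifts of $\cC(M_i)$ and of the new circuits, and $\lambda_{i-1}$ is injective. Hence stage $i$ preserves the claim. At the end, the output is $\lambda_0(\cC(M_0))=\cC(M)$.

Suppose that stage $i$ begins before a $(k+1)$-th circuit is output. By the claim, $N(M_i)\le k$, and by Corollary~\ref{cor:square}, $N(M_{i-1})\le k^2+k+1$. By Proposition~\ref{prop:list}, all such stages together take time at most
\[
\poly(n)\,\bigl(4n(k^2+k+1)\bigr)^{\lfloor\log c\rfloor+2}=((k+1)n)^{O(\log c)}.
\]
The stages reuse the same memory.
\qed\end{proof}

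\subsection{Hyperplanes, codes and linear systems}\label{sec:applications}

\begin{corollary}
The cocircuits and the hyperplanes of a matroid can be enumerated in space $O(n\log n)$ with incremental time $((k+1)n)^{O(\log n)}$.
\end{corollary}
\begin{proof}
A set $X$ is independent in the dual matroid if and only if $r([n]\setminus X)=r([n])$, which we can test. The cocircuits are the circuits of the dual, and the hyperplanes are their complements.
\qed\end{proof}

The minimal nonempty supports of a linear code are the circuits of the matroid of a parity-check matrix. Theorem~\ref{th:main} therefore enumerates them in polynomial space over any finite field, and over $\mathbb{Q}$. Over $\mathbb{F}_2$, they are the minimal nonempty members of a closure by symmetric difference, which are considered in~\cite{MS15,MS19}.

We can also restrict the enumeration to the circuits through one element, and pay only for those.

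\begin{corollary}\label{cor:port}
If $N_e$ circuits contain the element $e$, they can be enumerated in space $O(n\log n)$ and total time $((N_e+1)n)^{O(\log n)}$.
\end{corollary}
\begin{proof}
These circuits lie in the connected component of $e$. It is obtained from a basis by starting with $\{e\}$ and repeatedly adding a fundamental circuit which meets the current set. This takes polynomial time and linear space. We restrict the matroid to this component.

By a theorem of Lehman~\cite{Leh64}, see also~\cite[Sec.~4.3]{Oxl11}, every circuit of a connected matroid which avoids $e$ has the form
\[
(C_1\cup C_2)\setminus\bigcap\{C\in\cC(M)\mid e\in C\subseteq C_1\cup C_2\}
\]
for two circuits $C_1,C_2$ containing $e$. The component thus has at most $N_e+N_e^2$ circuits. We enumerate them by Theorem~\ref{th:main} and keep those which contain $e$.
\qed\end{proof}

Let $b\ne0$, and apply Corollary~\ref{cor:port} to the column $b$ of a matrix $(H\mid b)$. It enumerates the solutions of $Hx=b$ whose support is minimal for inclusion, in polynomial space and output quasi-polynomial time. No non-degeneracy assumption is needed.

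\section{Associative Operations}\label{sec:assoc}

In this section, $f$ is a fixed associative operation, written as a product. The closure of $\cS$ is then the set of values of the nonempty words over $\cS$. The \emph{length} of an element is the length of a shortest word with this value.

\subsection{Polynomial space algorithms}

We use Savitch's repeated squaring~\cite{Sav70}. The middle points range over elements already known to be in the closure rather than over $\Delta^n$, which makes the bound depend on the output.

\begin{theorem}\label{th:assoc}
If $f$ is associative, then $\EnumClo_f$ can be solved in polynomial space with incremental time $\poly(n,m)\,(k+4)^{O(\log(k+4))}$. If $f$ is also commutative, the same algorithm has incremental time $\poly(n,m)\,(k+4)^{O(\log\log(k+4))}$.
\end{theorem}
\begin{proof}
Let $B_j$ be the set of elements of length at most $2^j$. We have $B_0=\cS$ and $B_j=B_{j-1}\cup B_{j-1}B_{j-1}$. If $B_j=B_{j-1}$, this set is the closure.

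The procedure $\Next_j(u)$ returns the least element of $B_j$ greater than $u$, if there is one. For $j=0$ it reads the input. For $j\ge1$ it runs through all $x,y\in B_{j-1}$ by successive calls to $\Next_{j-1}$, and it keeps the least value above $u$ among the $x$ and the $xy$. It makes $(|B_{j-1}|+1)^2$ calls, one at a time, and it stores a constant number of vectors.

Stage $0$ outputs $\cS$. Stage $j\ge1$ runs through $B_j$ with $\Next_j$ and outputs the elements which are not in $B_{j-1}$; this is tested by running through $B_{j-1}$. We halt after the first stage which outputs nothing.

Suppose that stage $j\ge1$ begins before a $(k+1)$-th output. Then $|B_{j-1}|\le k$ and $|B_j|\le k+k^2$. Hence the stages up to $j$ take time $\poly(n,m)\,(k+4)^{O(j)}$, and they store $O(j)$ vectors. It remains to bound $j$.

For $j\ge2$, stage $j-1$ has output an element $v$ whose length $\ell$ satisfies $2^{j-2}<\ell\le2^{j-1}$. The prefixes of a shortest word for $v$ are themselves shortest words, so they have $\ell$ distinct values in $B_{j-1}$. Therefore $\ell\le k$ and $j<2+\log k$. The closure has at most $|\Delta|^n$ elements, so $j=O(n)$ and the space is polynomial.

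Assume now that $f$ is commutative. A word is then a nonzero vector $a\in\mathbb{N}^m$ of multiplicities. Order these vectors by the sum of their entries, and then lexicographically. This order is invariant under translation. Call $a$ \emph{standard} if it is the least word with its value.

If $a$ is standard and $0\ne b\le a$ entrywise, then $b$ is standard. Indeed, a smaller word $b'$ with the value of $b$ would give the smaller word $a-b+b'$ with the value of $a$.

Fix $\omega\ge1$ such that $x^{2\omega}=x^\omega$ for all $x\in\Delta$. All entries of a standard word are less than $2\omega$, so the standard word $a$ of $v$ has at least $\ell/(2\omega)$ nonzero entries. The nonzero vectors $b\le a$ are standard, hence they have distinct values, and these values lie in $B_{j-1}$. Thus $2^{\ell/(2\omega)}-1\le k$, and $j=O(\log\log(k+4))$.
\qed\end{proof}

The second bound applies to the capped addition $f(x,y)=\min(x+y,2)$ on $\{0,1,2\}$, whose membership problem is $\mathsf{NP}$-complete~\cite{MS15}.

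\begin{remark}
Reverse search along the arcs from $u$ to $f(u,s)$ is proposed for this operation in~\cite{MS15}. It cannot have a polynomial time parent function unless $\mathsf{P}=\mathsf{NP}$. Indeed, suppose that from any $v\in\Cl_f(\cS)\setminus\cS$ we could compute in polynomial time some $u\ne v$ in the closure with $v=f(u,s)$ for an $s\in\cS$. Given an arbitrary vector, we iterate this computation with a clock and check each step. The sum of the entries decreases, so there are at most $2n$ steps. We reach $\cS$ if and only if the vector is in the closure.
\end{remark}

\subsection{A limit to polynomial space enumeration}

Let $\mathbf{B}$ be the Brandt monoid on six elements. Its elements are partial maps on $\{0,1\}$, composed from left to right. They are the identity, the empty map, and the four maps $[a\to b]$ which are defined only at $a$ and send it to $b$.

Membership in a closure can be $\mathsf{PSPACE}$-complete for an associative operation~\cite{BKMS16}, and it is so for $\mathbf{B}$~\cite{Ste19}. This alone says nothing against polynomial space enumeration. What we need is a simulation in the style of Kozen~\cite{Koz77} in which the number of coordinates is linear, since it controls the size of the output.

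\begin{theorem}\label{th:lower}
Let $\tau$ be nondecreasing. Suppose that $\EnumClo_{\mathbf B}$ can be solved in polynomial space and total time $\poly(n,m)\,\tau(N)$, where $N$ is the size of the closure. Then every language in nondeterministic linear space is decided, on inputs of length $\ell$, by a deterministic algorithm with polynomial space and time $\poly(\ell)\,\tau(2^{O(\ell)})$.
\end{theorem}
\begin{proof}
Take a one-tape nondeterministic machine for the language, with $O(\ell)$ cells and a unique accepting configuration. Encode each cell by a block of a constant number of bits, which gives its symbol and, if the head is there, the state. A configuration is then a vector of $\{0,1\}^n$ with $n=O(\ell)$. Let $x$ be the initial configuration and $y$ the accepting one.

The moves are described by $O(\ell)$ rules. Each rule has the following form: if the bits of a set $J$, made of two adjacent blocks, have the values $\alpha$, replace them by $\beta$. To this rule we associate the vector of $\mathbf{B}^n$ equal to $[\alpha_j\to\beta_j]$ for $j\in J$ and to the identity elsewhere. Let $\cS$ consist of these vectors and of $s=([x_j\to x_j])_{j\in[n]}$. Let $t=([x_j\to y_j])_{j\in[n]}$.

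A vector of $\mathbf{B}^n$ acts coordinatewise as a partial map on $\{0,1\}^n$. The vector of a rule performs this rule where it applies and is undefined elsewhere. The vector $s$ fixes $x$ and is undefined elsewhere.

If the machine accepts, the product of $s$ and of the rules of an accepting run is $t$. Conversely, if a word over $\cS$ has value $t$, applying its letters successively to $x$ is always defined and ends at $y$. After deleting the occurrences of $s$, we get an accepting run.

It is thus enough to enumerate the closure and to compare each output with $t$. The closure has at most $6^n=2^{O(\ell)}$ elements.
\qed\end{proof}

In polynomial space, Savitch's simulation takes time $2^{O(\ell^2)}$, and we know of no better bound. By Theorem~\ref{th:lower}, a total time $\poly(n,m)\,N^{o(\log N)}$ for $\mathbf{B}$ would lower it to $2^{o(\ell^2)}$. In this sense the first exponent of Theorem~\ref{th:assoc} is the right one.

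In particular, the polynomial delay algorithm of~\cite{MS15} for associative operations cannot be matched in polynomial space, unless nondeterministic linear space can be simulated in time $2^{O(\ell)}$ and polynomial space simultaneously. This is the linear space analogue of the open inclusion $\mathsf{NL}\subseteq\mathsf{SC}$.

\section{Further work}
\begin{itemize}
\item Can the exponent $O(\log c)$ of Theorem~\ref{th:main} be made constant for all matroids? Our analysis allows every level of the recursion to meet $N(M)$ circuits, and we do not know how to share this cost between the levels.
\item Can the circuits of an arbitrary matroid be enumerated with polynomial delay, if the memory is not restricted?
\item Does every commutative associative operation admit incremental polynomial time in polynomial space? The operation of Theorem~\ref{th:lower} is not commutative.
\item Which other saturation problems satisfy an analogue of Lemma~\ref{lem:halving}?
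\end{itemize}

\end{document}
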